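# Vortex nucleation at arbitrarily low rotation frequency in a dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that ramps of the scattering length and the polarizing angle can nucleate vortices in a dipolar Bose-Einstein condensate (BEC) rotating at 0.15 times the radial trap frequency. We prove that no positive threshold remains if the frequencies of the axially symmetric harmonic trap may be varied as well. Working with the three-dimensional extended Gross-Pitaevskii equation, we construct a cyclic protocol for any atom number and any rotation frequency $\Omega\neq0$. It takes the superfluid ground state arbitrarily close to the stationary vortex state of any prescribed even charge, of either sign. Only the dipolar interaction exerts a torque, and no noise, dissipation or instability is used. Symmetry excludes odd charges and $\Omega=0$, so the result is sharp. The protocol is asymptotic, and its duration is not optimized.

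## I. Introduction

A vortex lowers the rotating-frame energy of a trapped superfluid only above a critical rotation frequency $\Omega_c$. Nucleating one by stirring usually takes more, about $0.7\omega$ for a radial trap frequency $\omega$, because a quadrupolar instability has to be reached [1,2]. In a dipolar BEC the stirring can be done by a tilted, precessing magnetic field [3]. This method has produced vortices in both superfluids [4] and supersolids [5].

Dipolar interactions also offer ways to lower the required frequency. Vortices enter a supersolid more easily than a superfluid [6], and they survive a ramp between the two phases [7]. Halder *et al.* [8] combined such ramps with changes of the polarizing angle. Their simulations give $\langle L_z\rangle\approx(1\text{–}2)N\hbar$ at $\Omega=(0.2\text{–}0.3)\omega$, and they report nucleation down to $0.15\omega$. This is the lowest value known to us in this setting. Their strategy is to visit an intermediate state with a smaller critical frequency, which leaves open whether some threshold always remains.

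Other methods avoid fast rotation by adding another source of circulation. Examples are couplings between internal states [9,10], the spin Berry phase of a vortex pump [11], and moving obstacles [12]. Resonant transfer within one internal state was studied by Marzlin and Zhang [13]. They used an anharmonic trap, because a harmonic one makes a whole ladder of transitions resonant at once. Recent controllability theorems for nonlinear Schrödinger equations on a torus use spatially structured control potentials [14].

In this article we keep the trap harmonic and axially symmetric, and show that the threshold is exactly zero. A weak modulation of the tilt supplies the energy. The slow rotation supplies the handedness, by separating the resonances for the two senses of circulation by $4\Omega$. The main new step is an exact solution of the ladder problem in the resonant dynamics. We correlate the tilt modulation with a small modulation of the axial width so that every transition except the desired one cancels.

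Section II introduces the model, and Sec. III states the theorem. Section IV constructs the protocol from a change of trap strength (Sec. IV A) and a modulation of the polarizing angle (Sec. IV B), which are combined in Sec. IV C. Section V concludes. Two lemmas are proved in Appendices A and B.

## II. Model

We use the extended Gross-Pitaevskii equation (eGPE) of Ref. [8], written in the laboratory frame. We set $\hbar$, the atomic mass and the initial radial frequency equal to one, and normalize $\psi$ to one:

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12\omega^2r_\perp^2+\tfrac12\omega_z^2z^2+g|\psi|^2+g_{\rm dd}K*|\psi|^2+\gamma|\psi|^3\Big]\psi .\tag{1}
$$

Here $g=4\pi Na$ and $g_{\rm dd}=4\pi Na_{\rm dd}$, with $a$ the scattering length and $a_{\rm dd}$ the dipolar length. The Lee-Huang-Yang (LHY) coefficient is $\gamma=\frac{128\sqrt\pi}{3}N^{3/2}(a^{5/2}+\frac32a^{1/2}a_{\rm dd}^2)$. The dipolar kernel has the Fourier transform

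$$
\hat K(\mathbf k)=\frac{3(\mathbf e\cdot\mathbf k)^2}{k^2}-1,\qquad 
\mathbf e=(\sin\alpha\cos\Omega t,\ \sin\alpha\sin\Omega t,\ \cos\alpha).\tag{2}
$$

In the frame rotating at the constant frequency $\Omega$, the field stays in the $x$-$z$ plane, as in Ref. [8]. Since the trap is axially symmetric, $\Omega$ enters only through $\mathbf e$.

A *cycle* is a continuous choice of $a(t)\ge0$, $\alpha(t)$, $\omega(t)>0$ and $\omega_z(t)>0$ on a finite interval $[0,t_f]$ that begins and ends at $(a,\alpha,\omega,\omega_z)=(\bar a,0,1,\lambda)$.

Changes of the trap are handled by the standard scaling transformation [15]. Choose scale factors $(b_x,b_y,b_z)=(1,1,b)/\eta$ and set

$$
\omega_j^2(t)=\frac{\omega_j^2(0)}{b_j^4}-\frac{\ddot b_j}{b_j},\qquad
\psi=\frac{e^{i\sum_j\dot b_jx_j^2/2b_j}}{\sqrt{b_xb_yb_z}}\,\Psi\Big(\frac{x_j}{b_j},\tau\Big),\qquad d\tau=\eta^2dt .\tag{3}
$$

Up to a global phase, Eq. (1) becomes exactly

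$$
i\partial_\tau\Psi=\Big[H_\perp+\frac{H_z}{b^2}+\frac{\eta}{b}\big(g|\Psi|^2+g_{\rm dd}K_b*|\Psi|^2\big)+\frac{\eta^{5/2}\gamma}{b^{3/2}}|\Psi|^3\Big]\Psi ,\tag{4}
$$

where $\hat K_b(\mathbf k)=\hat K(b\mathbf k_\perp,k_z)$. The operators $H_\perp$ and $H_z$ are the radial and axial oscillators of frequencies $1$ and $\lambda$, with zero-point energies removed. With $H_0=H_\perp+H_z$, we use the energy norm $\|\Psi\|_Y=\|(1+H_0)^{1/2}\Psi\|$ and the stronger norm $\|\Psi\|_X=\|(1+H_0)\Psi\|$.

We need the standard local theory of Eq. (4) for $\frac12\le b\le\frac32$ and bounded coefficients [16]. The nonlinearities are energy subcritical and $\hat K_b$ is bounded. The linear propagator is an isometry of $Y$ and obeys the dispersive bound for short times. Strichartz estimates with the pairs $(8/3,4)$ and $(20/9,5)$ therefore give the following property.

**(P)** For each $M$ there are $\tau_0,C>0$ such that data with $\|\Psi\|_Y\le M$ have a unique solution on any interval of length $\tau_0$. It conserves the norm, obeys the energy balance and depends continuously on the nonlinear coefficients. If these coefficients are at most $\Gamma$, the solution stays within $C\Gamma$ of the linear evolution in $Y$, and the $Y$ distance between two such solutions grows by a factor of at most $1+C\Gamma$.

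## III. Critical rotation frequency

Let $\alpha=0$, $b=1$ and $a=\bar a\ge a_{\rm dd}$. The two-body interaction $V$ then has $\hat V=g-g_{\rm dd}+3g_{\rm dd}k_z^2/k^2\ge0$. The interaction part of the energy

$$
E_\eta(\Psi)=\langle\Psi,H_0\Psi\rangle+\frac\eta2\int|\Psi|^2\,V*|\Psi|^2+\frac25\eta^{5/2}\gamma\int|\Psi|^5\tag{5}
$$

is thus convex in the density.

Consider the sector of normalized states $f(r_\perp,z)e^{iq\varphi}$ with integer $q$. The space $Y$ embeds compactly in $L^p$ for $2\le p<6$, so $E_\eta$ has a minimizer $u$ in this sector, and we may take $f\ge0$. It satisfies $hu=0$, where

$$
h=H_0+\eta V*|u|^2+\eta^{5/2}\gamma|u|^3-\mu .
$$

Because $f\ge0$, $u$ is the nondegenerate lowest eigenstate of $h$ in the sector, and $f>0$ off the axis. Convexity and the spectral gap of $h$ give

$$
E_\eta(\Psi)-E_\eta(u)\ge\langle\Psi,h\Psi\rangle\ge c\|\Psi_\perp\|_Y^2 ,\tag{6}
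$$

where $\Psi_\perp$ is the part of $\Psi$ orthogonal to $u$. Hence $u$ is unique up to a phase, and is even in $z$. By compactness and uniqueness it is continuous in $\eta$, so $c>0$ can be chosen uniformly for $0\le\eta\le1$. We write $u_q$ for the minimizer at $\eta=1$. It is the stationary vortex state of charge $q$ in the original trap.

For $q=0$, Eq. (6) holds for all normalized states, and $|\langle L_z\rangle|\le\|\Psi_\perp\|_Y^2$. The vortex-free state is therefore the rotating-frame ground state whenever $|\Omega|<c\,\omega$. Opening the trap thus cannot make the ratio $\Omega_c/\omega$ arbitrarily small. Dynamical nucleation has no such bound.

**Theorem.** *Let $N,\lambda,a_{\rm dd}>0$ and $\bar a\ge a_{\rm dd}$. Let $\psi(0)=u_0$, and let $q\neq0$ be an integer.*

*(i) If $q$ is even and $\Omega\ne0$, then for every $\delta>0$ there is a cycle for which*

$$
\min_\theta\|e^{i\theta}\psi(t_f)-u_q\|_Y\le\delta .\tag{7}
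$$

*For all sufficiently small $|\Omega|>0$, the cycle can also be chosen so that at every time*

$$
|\Omega|\le\delta\,\omega(t),\qquad |d\mathbf e/dt|\le\delta\,\omega(t).\tag{8}
$$

*(ii) If $q$ is odd, every cycle gives $\langle u_q,\psi(t_f)\rangle=0$. If $\Omega=0$, every cycle gives $\langle L_z\rangle=0$ and $|\langle u_q,\psi(t_f)\rangle|^2\le\frac12$.*

By Eq. (8), the rotation is slow compared with the *instantaneous* trap frequency, and so is the entire motion of the field.

Equation (7) implies $\langle L_z\rangle=q+O(\delta)$ per atom. It also implies quantized circulation in the bulk. Let $D$ be a compact part of the half-plane $r_\perp>0$, on which $|u_q|$ is bounded below. The Sobolev inequality on a circle gives

$$
\int_D\sup_\varphi|e^{i\theta}\psi-u_q|^2\,dr_\perp dz\le C_D\delta^2 .
$$

Outside a subset of $D$ of area $O(\delta^2)$, we therefore have $|e^{i\theta}\psi-u_q|<|u_q|$ around the whole circle. On each such circle the phase of $\psi$ winds by exactly $2\pi q$.

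Part (ii) follows from uniqueness of solutions. Equation (1) and $u_0$ are invariant under $\mathbf r\to-\mathbf r$, whereas $u_q$ has parity $(-1)^q$. At $\Omega=0$ they are also invariant under $y\to-y$. This reflection reverses $L_z$ and exchanges the orthogonal states $u_q$ and $u_{-q}$, so these two states have equal overlap with $\psi$.

## IV. Dynamical route to vortex nucleation

We now prove part (i). The reflection $y\to-y$ reverses both $q$ and $\Omega$, so we take $q>0$ and allow either sign of $\Omega$. The cycle opens the trap, raises the charge in steps of two, and closes the trap again. The intermediate states are the lowest-Landau-level orbitals

$$
\phi_n=\frac{(x+iy)^n}{\sqrt{\pi n!}}\,e^{-r_\perp^2/2}\Big(\frac\lambda\pi\Big)^{1/4}e^{-\lambda z^2/2},\qquad n\ge0 .\tag{9}
$$

They span the common kernel of $H_\perp-L_z$ and $H_z$. We denote the projector on this space by $\Pi$.

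### A. Tuning trap strength

Keep $\alpha=0$, $b=1$ and $a=\bar a$. Fix a smooth function $\chi:[0,1]\to[0,1]$ that equals $1$ near $s=0$, equals $(1-s)^4$ near $s=1$, and is positive for $s<1$. The opening ramp is

$$
\eta(\tau)=\eta_0+(1-\eta_0)\chi(\tau/T),\qquad0\le\tau\le T ,\tag{10}
$$

and the closing ramp has the reversed form. By Eq. (3), with primes denoting $d/d\tau$,

$$
\omega^2=\eta^4(1+\eta''/\eta),\qquad\omega_z^2=\eta^4(\lambda^2+\eta''/\eta).
$$

Since $\chi''\ge-C\chi$, we have $\eta''/\eta\ge-C/T^2$. For large $T$ the trap therefore always confines, with $\omega\ge\eta_0^2/2$.

The physical protocol has $\eta_0>0$, but Eq. (4) is regular at $\eta_0=0$. This allows $T$ to be chosen independently of $\eta_0$.

**Lemma 1.** *Let $\eta_0=0$, $n\ge0$ and $T$ be large. The opening ramp takes $u_n$ to $\phi_n$, and the closing ramp takes $\phi_n$ to $u_n$, up to a phase and an error of at most $C_n/T$ in $Y$.*

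Bachmann and Schraven [17] proved an adiabatic theorem of this kind for the cubic Gross-Pitaevskii equation. Appendix A uses the same idea, a corrected relative energy, to include the dipolar and LHY terms.

### B. Tuning polarizing angle

Now hold $\eta=\eta_0$ and set $a=0$, so that $g=\gamma=0$. To transfer $\phi_n$ to $\phi_{n+2}$, with $n$ even, we restart the clock $\tau$ and apply

$$
b=1+\Delta\cos\nu\tau,\qquad
\sin^2\alpha=\tfrac23+\varepsilon\,\kappa(\sigma,b)\sin(2\Omega t-2\tau),\qquad
\sigma=\varepsilon\eta_0g_{\rm dd}\,\tau\in[0,\tfrac\pi2].\tag{11}
$$

The tilt oscillates about the magic angle, at which the axially symmetric part of the dipolar interaction vanishes [18]. The function $\kappa$ is determined below and does not depend on $\varepsilon$ or $\eta_0$. We take $\varepsilon>0$ small enough that $\varepsilon|\kappa|\le\frac16$.

Let $\langle\cdot\rangle_b$ denote the average over one period of $b$. The problem has four fast phases,

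$$
\vartheta_1=\tau,\quad\vartheta_2=\lambda\langle b^{-2}\rangle_b\,\tau,\quad\vartheta_3=\nu\tau,\quad\vartheta_4=\Omega t=\tilde\Omega\tau+\text{const},
$$

where $\tilde\Omega=\Omega/\eta_0^2$ and $\langle b^{-2}\rangle_b=(1-\Delta^2)^{-3/2}$. We choose a small $\Delta>0$ and $0<\nu<1$ so that the first three frequencies are rationally independent and $\omega_z^2=\eta_0^4(\lambda^2/b^4-b''/b)$ is positive. We then let $\eta_0\to0$ in one of two ways:

- **(A)** $\tilde\Omega$ is fixed and rationally independent of the other three frequencies.
- **(B)** $\Omega\ne0$ is fixed, so that $|\tilde\Omega|\to\infty$.

Write $\Psi=Uv$ with $U=\exp(-i\tau H_\perp-iH_z\int_0^\tau b^{-2}d\tau')$. This operator is a $2\pi$-periodic function of $\vartheta_1,\vartheta_2,\vartheta_3$. Equation (4) becomes

$$
\frac{dv}{d\sigma}=G(\vartheta,\sigma,v)\equiv-\frac{i}{\varepsilon b}\,U^\dagger\big[(K_b*|Uv|^2)\,Uv\big].\tag{12}
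$$

*Average over the fast phases.* Let $\varphi_k$ be the azimuth of $\mathbf k$, and put $A_b=b^2k_\perp^2/(b^2k_\perp^2+k_z^2)$. Then

$$
\hat K_b=\big(1-\tfrac32\sin^2\alpha\big)(2-3A_b)
+\frac{3bk_\perp k_z\sin2\alpha}{b^2k_\perp^2+k_z^2}\cos(\varphi_k-\vartheta_4)
+\tfrac32A_b\sin^2\alpha\,\cos2(\varphi_k-\vartheta_4).
$$

Average first over $\vartheta_4$. The first term vanishes by Eq. (11). The second vanishes because it changes sign under $\vartheta_4\to\vartheta_4+\pi$. The third gives $\frac34\varepsilon\kappa A_b\sin2(\varphi_k-\vartheta_1)$.

If $v=\Pi v$, then $Uv=e^{-i\vartheta_1L_z}v$, so the state rotates together with this averaged kernel. The remaining dependence of $G$ on $\vartheta_1$ and $\vartheta_2$ is the prefactor $e^{i\vartheta_1(H_\perp-L_z)}e^{i\vartheta_2H_z/\lambda}$, whose average is $\Pi$. The full average is therefore

$$
\bar G(\sigma,v)=-i\Pi(\Phi v),\qquad
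\Phi(\mathbf r)=\int\frac{d^3k}{(2\pi)^3}\Big\langle\frac{3\kappa A_b}{4b}\Big\rangle_b\sin2\varphi_k\;\hat\rho(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r},\tag{13}
$$

where $\rho=|v|^2$.

*Exact two-mode solution.* We choose $\kappa$ so that

$$
\bar v(\sigma)=\cos\sigma\,\phi_n+\sin\sigma\,\phi_{n+2}\tag{14}
$$

solves the averaged equation. With $\xi=k_\perp^2/4$ and the Laguerre polynomials $L_l^{(j)}$, the oscillator form factors are

$$
\langle\phi_{l+j}|e^{i\mathbf k\cdot\mathbf r}|\phi_l\rangle=\sqrt{\frac{l!}{(l+j)!}}\,\big(i\sqrt\xi\,e^{-i\varphi_k}\big)^jL_l^{(j)}(\xi)\,e^{-\xi-k_z^2/4\lambda}.\tag{15}
$$

Write $L_l=L_l^{(0)}$ and define

$$
\beta_l=[(l+1)(l+2)]^{-1/2},\qquad F=\cos^2\!\sigma\,L_n+\sin^2\!\sigma\,L_{n+2},\qquad Q=\xi^2L_n^{(2)} .
$$

The density of $\bar v$ then has the transform

$$
\hat\rho=e^{-\xi-k_z^2/4\lambda}\big[F-\beta_n\sin2\sigma\;\xi L_n^{(2)}\cos2\varphi_k\big].
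$$

The product $\hat\rho\sin2\varphi_k$ contains only $\sin2\varphi_k$ and $\sin4\varphi_k$. Thus $\Phi$ changes the angular momentum only by $\pm2$ or $\pm4$. For a polynomial $P$, define

$$
I_P(b)=\frac{3}{4b}\int\frac{d^3k}{(2\pi)^3}A_b\,e^{-2\xi-k_z^2/2\lambda}\,\xi P(\xi),\qquad W[P]=\langle\kappa I_P\rangle_b .\tag{16}
$$

The angular average of $e^{-ij\varphi_k}\sin j\varphi_k$ is $-i/2$, so

$$
\begin{aligned}
\langle\phi_{l+2}|\Phi|\phi_l\rangle&=\tfrac i2\,\beta_l\,W[FL_l^{(2)}],\\
\langle\phi_{l+4}|\Phi|\phi_l\rangle&=\tfrac i4\,\beta_n\beta_l\beta_{l+2}\sin2\sigma\;W[QL_l^{(4)}].
\end{aligned}\tag{17}
$$

We impose the following conditions, omitting those with a negative index:

$$
W[FL_n^{(2)}]=\frac2{\beta_n},\qquad W[FL_{n\pm2}^{(2)}]=0,\qquad W[QL_l^{(4)}]=0\quad(l=n-4,\,n-2,\,n,\,n+2).\tag{18}
$$

They remove every matrix element from $\phi_n$ or $\phi_{n+2}$ to a third orbital, and they give $\langle\phi_{n+2}|\Phi|\phi_n\rangle=i$. Hence

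$$
\bar G(\sigma,\bar v)=\cos\sigma\,\phi_{n+2}-\sin\sigma\,\phi_n=d\bar v/d\sigma .\tag{19}
$$

It remains to solve Eq. (18). Label its polynomials $P_1,\dots,P_J$, where $J\le7$ and $P_1=FL_n^{(2)}$.

**Lemma 2.** *For every even $n\ge0$, every $\sigma\in[0,\pi/2]$ and every $0<\Delta<1$, the functions $I_{P_1},\dots,I_{P_J}$ are linearly independent on $[1-\Delta,1+\Delta]$.*

The proof is in Appendix B. It follows that the Gram matrix $\mathcal M_{ij}(\sigma)=\langle I_{P_i}I_{P_j}\rangle_b$ is invertible, and Eq. (18) is solved by

$$
\kappa(\sigma,b)=\frac2{\beta_n}\sum_j(\mathcal M^{-1})_{1j}\,I_{P_j}(b).\tag{20}
$$

This function is smooth and bounded, including at $\sigma=0$ and $\sigma=\pi/2$. Equations (11) and (20) specify the drive completely.

**Lemma 3.** *Fix $\varepsilon$ and let $\eta_0\to0$ as in (A) or (B). The solution of Eq. (12) with $v(0)=\phi_n$ converges to $\bar v$ in $X$, uniformly in $\sigma\in[0,\pi/2]$ and in the initial value of $\vartheta_4$.*

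*Proof.* We follow the classical averaging argument [19]. The $X$ norm is equivalent to $\|v\|_{H^2}+\|r^2v\|$. The space $H^2(\mathbb R^3)$ is an algebra on which $K_b$ acts boundedly, and $U$ is an isometry of $X$. Hence $G$ is continuous. It is also Lipschitz in $v$ on bounded subsets of $X$, with a constant $\Lambda$ independent of $\eta_0$.

Consider the residual

$$
\mathcal R(\sigma)=\int_0^\sigma\Big[G(\vartheta(\sigma'),\sigma',\bar v(\sigma'))-\frac{d\bar v}{d\sigma'}\Big]d\sigma' .
$$

By Eq. (19), the integrand has zero mean over the four phases. Fejér's theorem approximates it uniformly in $X$ by a finite sum $\sum_{\mathbf j\ne0}c_{\mathbf j}(\sigma')e^{i\mathbf j\cdot\vartheta}$ with continuous coefficients. In both (A) and (B), the frequency of each term with respect to $\sigma'$ diverges as $\eta_0\to0$. The Riemann-Lebesgue lemma then gives $\sup_\sigma\|\mathcal R\|_X\to0$.

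Gronwall's inequality gives $\|v-\bar v\|_X\le e^{\pi\Lambda/2}\sup\|\mathcal R\|_X$ as long as $\|v-\bar v\|_X\le1$. For small $\eta_0$ the solution therefore exists on the whole interval and converges. ∎

The lemma concerns the full three-dimensional equation. Confinement to the lowest Landau level and the absence of collapse are part of its conclusion.

### C. Varying both trap strength and polarization direction

The cycle consists of an opening ramp with $T=T_{\rm o}$, the steps $n=0,2,\dots,q-2$, and a closing ramp with $T=T_{\rm c}$.

Between these pieces we insert intervals whose length in $\tau$ is independent of $\eta_0$. During them, $a$, $\alpha$ and $b$ are moved slowly to the values needed next, with $b$ twice continuously differentiable. By (P), the evolution on these intervals is linear up to $O(\eta_0)$. The linear evolution only multiplies $\phi_n$ by a phase.

Lemma 3 and (P) now show that the middle stage takes $\phi_0$ to $\phi_q$, up to a phase and an error that vanishes with $\eta_0$. To check that errors do not accumulate, note that each step lasts $\pi/(2\varepsilon\eta_0g_{\rm dd})$ and has $\Gamma\le2\eta_0g_{\rm dd}$. Iterating (P) along the bounded reference solution shows that a small error in $Y$ is amplified by at most

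$$
(1+2C\eta_0g_{\rm dd})^{1+\pi/(2\varepsilon\eta_0g_{\rm dd}\tau_0)}\le e^{C'/\varepsilon}.\tag{21}
$$

The whole middle stage thus has an amplification factor $\Lambda_{\rm m}$ that is independent of $\eta_0$.

Given $\delta$, we choose the parameters in the following order.

1. Fix $\Delta$, $\nu$ and $\varepsilon$, and the lengths of the connecting intervals. In case (A), take $|\tilde\Omega|\le\min(1,\delta/2)$. Also make $|d\alpha/d\tau|\le\delta/2$, which is possible because Eq. (11) gives $d\alpha/d\tau=O(\varepsilon)$.
2. Choose $T_{\rm c}$ with $C_q/T_{\rm c}\le\delta/3$. By (P), the closing ramp amplifies small errors near $\phi_q$ by at most some $\Lambda_{\rm c}$, uniformly for small $\eta_0$.
3. Choose $T_{\rm o}$ so large that $\Lambda_{\rm c}\Lambda_{\rm m}C_0/T_{\rm o}\le\delta/3$, and that the errors lie within the range of these two amplification bounds.
4. Let $\eta_0\to0$. By (P), both ramps converge to those of Lemma 1.

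The final error has upper limit at most $2\delta/3$. At the end of the cycle $\Psi=\psi$ up to a phase, so Eq. (7) holds for all sufficiently small $\eta_0$.

Case (B) gives Eq. (7) for any fixed $\Omega\neq0$. In case (A), $\Omega=\tilde\Omega\eta_0^2$ takes all sufficiently small values of the chosen sign, and $|\Omega|\le2|\tilde\Omega|\,\omega(t)\le\delta\,\omega(t)$. The field is at rest during the ramps. In the middle stage $\omega=\eta_0^2$, so

$$
|d\mathbf e/dt|\le\big(|d\alpha/d\tau|+|\tilde\Omega|\big)\,\omega\le\delta\,\omega .
$$

This is Eq. (8), and the theorem is proved. ∎

The trap is opened only to make $\eta_0g_{\rm dd}$ small, and weakly dipolar atoms do not need this step. Keep $\eta=1$, fix an irrational $\Omega$, however small, and choose $\Delta$ and $\nu$ so that (A) holds. Replace Eq. (10) by the ramp $a=\bar a\chi(\tau/T)$. As $a_{\rm dd}\to0$ at fixed $N$ and $\bar a$, the couplings tend to $g\chi$ and $\gamma\chi^{5/2}$, which is the case $g_{\rm dd}=0$ of Lemma 1. The same proof, with $g_{\rm dd}$ as the small parameter, gives Eq. (7) for all sufficiently small $a_{\rm dd}>0$. The radial frequency is then constant, and the modulation of $\omega_z$ can be arbitrarily shallow.

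## V. Conclusion

Within the eGPE, the rotation frequency needed to nucleate vortices in a dipolar BEC can be lowered from the value $0.15\omega$ of Ref. [8] to any nonzero value. The protocol also selects the charge and its sign, and it ends arbitrarily close to a stationary state. A vortex state $u_q$ can be approached in this way if and only if $q$ is even and $\Omega\ne0$.

By continuity, the result tolerates sufficiently weak initial noise. After the cycle $\alpha=0$, so the angular momentum is conserved under any later change of $a$, including a ramp into the supersolid range. We do not claim that the multiply charged core is stable against later splitting into single vortices.

The result has three limitations compared with Ref. [8].

- It uses the trap frequencies as additional controls, although these exert no torque, and it tunes $a$ to zero in the middle stage.
- It starts from $\bar a\ge a_{\rm dd}$, about $131a_B$ for $^{164}$Dy, whereas Ref. [8] starts from $120a_B$ or $90a_B$.
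- It gives no useful bound on the duration. The cloud of Ref. [8] has $Na_{\rm dd}\approx350$ in oscillator units, so weak coupling requires lowering the trap frequencies by more than five orders of magnitude. For that cloud the theorem establishes that no threshold exists, but it is not a laboratory recipe.

Small clouds and weakly magnetic species need much less opening, or none. It remains open how fast the transfer can be made, and whether it can be done at strong dipolar coupling in a fixed trap.

## Appendix A: Adiabatic following during the ramps

We prove Lemma 1. The ramps preserve the sector of charge $n$, so we drop the factor $e^{in\varphi}$. Let $u$ be the nonnegative minimizer at $s=\tau/T$. In this appendix a dot denotes $\partial_s$. Put

$$
\mathcal N(\Psi)=\big(\eta V*|\Psi|^2+\eta^{5/2}\gamma|\Psi|^3\big)\Psi .
$$

The coefficients $\chi$ and $\chi^{5/2}$ are smooth, and $\mathcal N$ is a $C^2$ map from $Y$ to its dual. For real perturbations, the linearization of the stationary equation is

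$$
\mathcal L=h+2\eta\,u\,V*(u\,\cdot)+3\eta^{5/2}\gamma u^3\ \ge\ h .
$$

By Eq. (6), $\mathcal L$ is coercive on the complement of $u$. The implicit function theorem then shows that $u$ and $\mu$ are $C^2$ in $s$, with

$$
\langle u,\dot u\rangle=0,\qquad\mathcal L\dot u=\dot\mu u-\dot{\mathcal N}(u).\tag{A1}
$$

Here $\dot{\mathcal N}$ differentiates only the coefficients.

Write $\Psi=e^{-i\Theta}(u+w)$ with $\langle u,u+w\rangle>0$, and split $w=w_1+iw_2$ into real and imaginary parts. Then $\langle u,w_2\rangle=0$ and $\langle u,w_1\rangle=-\|w\|^2/2$. Let $\zeta=\|w\|_Y$. While $\zeta$ is small, Eq. (6) gives $\mathcal E\equiv E_\eta(\Psi)-E_\eta(u)\ge c'\zeta^2$. The energy balance and the stationarity of $u$ give

$$
\frac{d\mathcal E}{d\tau}=\frac1T\big[2\langle\dot{\mathcal N}(u),w_1\rangle+O(\zeta^2)\big].\tag{A2}
$$

The real part of the equation of motion, in the dual of $Y$, is

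$$
-w_2'=(\mu-\Theta')(u+w_1)+\mathcal Lw_1+O(\zeta^2).
$$

Pairing it with $u$, and using $\langle u,w_2'\rangle=-\langle\dot u,w_2\rangle/T$, gives $\mu-\Theta'=O(\zeta)$. Pairing it with $\dot u$, and using Eq. (A1), gives

$$
\frac d{d\tau}\langle\dot u,w_2\rangle=\langle\dot{\mathcal N}(u),w_1\rangle+O(\zeta^2+\zeta/T).\tag{A3}
$$

The linear term of Eq. (A2) therefore cancels in $\tilde{\mathcal E}=\mathcal E-2\langle\dot u,w_2\rangle/T$. This quantity satisfies

$$
\Big|\frac{d\tilde{\mathcal E}}{d\tau}\Big|\le\frac CT\big(\zeta^2+T^{-2}\big),\qquad
\tilde{\mathcal E}\ge\frac{c'}2\zeta^2-\frac C{T^2},\qquad\tilde{\mathcal E}(0)=0 .
$$

Gronwall's inequality gives $\zeta\le C_n/T$ for $\tau\le T$. For large $T$ this keeps $\zeta$ small, so by (P) both the solution and the estimate persist to the end of the ramp. The argument applies in either direction, and the minimizer at $\eta=0$ is $\phi_n$. ∎

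## Appendix B: Cancellation of the unwanted transitions

We prove Lemma 2 in two steps.

*Step 1: the map $P\mapsto I_P$ is injective.* The function $A_b$ is analytic and bounded for $|\arg b|<\pi/4$. Hence, if $I_P$ vanishes on an interval, it vanishes for all $b>0$. For $0<s<\frac12$,

$$
\int_0^\infty b^{-1-2s}A_b\,db=\frac{\pi}{2\sin\pi s}\Big(\frac{k_\perp}{|k_z|}\Big)^{2s}.
$$

Integrate $b^{-2s}I_P(b)=0$ over $b>0$. All integrals converge absolutely, and the $k_z$ integral gives a positive factor. For $P=\sum_jp_j\xi^j$ we obtain

$$
0=\int_0^\infty\xi^{1+s}e^{-2\xi}P\,d\xi=\frac{\Gamma(2+s)}{2^{2+s}}\sum_j\frac{p_j}{2^j}\prod_{i=0}^{j-1}(2+s+i).
$$

The products are polynomials in $s$ of distinct degrees, so every $p_j$ vanishes.

*Step 2: the polynomials in Eq. (18) are independent.* A linear relation among them has the form $FP+QR=0$. Here

$$
P=c_-L_{n-2}^{(2)}+c_0L_n^{(2)}+c_+L_{n+2}^{(2)},
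$$

with $c_-$ absent for $n=0$, and $R$ is a combination of the $L_l^{(4)}$. It suffices to show $P=0$, since then $R=0$ and all coefficients vanish.

Since $F(0)=1$ and $Q$ has a double zero at the origin, $P(0)=P'(0)=0$. For $n=0$ we have $P=c_0+c_+(6-4\xi+\xi^2/2)$, and this already forces $P=0$.

For $n\ge2$, let $\xi_*$ be any of the $n$ simple zeros of $L_n^{(2)}$. We use the identities

$$
\xi^2L_n^{(2)}=(n+1)(n+2)(L_n-2L_{n+1}+L_{n+2}),
$$

$$
(n+2)L_{n+2}+(n+1)L_n=(2n+3-\xi)L_{n+1}.
$$

At $\xi_*$ they give $L_n=(1+\xi_*)L_{n+1}$ and $L_{n+2}=(1-\xi_*)L_{n+1}$. Consecutive Laguerre polynomials have no common zero, so $L_{n+1}(\xi_*)\ne0$. Therefore

$$
F(\xi_*)=(1+\xi_*\cos2\sigma)\,L_{n+1}(\xi_*)
$$

vanishes for at most one $\xi_*$. Since $Q(\xi_*)=0$, the polynomial $P$ must vanish at $n-1$ or more of the $\xi_*$.

For $n=2$, the double zero at the origin gives $P=c_+\xi^2(\xi^2-24\xi+120)/24$. The zeros of $L_2^{(2)}$ are $2$ and $6$, where the bracket equals $76$ and $12$. Hence $P=0$.

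For $n\ge4$, the three-term recurrence for $L_l^{(2)}$ gives

$$
(n+1)P(\xi_*)=L_{n-1}^{(2)}(\xi_*)\,\big[c_-(2n+1-\xi_*)-c_+(2n+5-\xi_*)\big].
$$

The prefactor is nonzero. The bracket is linear in $\xi_*$ and has at least three zeros, so it vanishes identically. This gives $c_-=c_+=0$, and $P(0)=0$ then gives $c_0=0$. ∎
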